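\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\bydef}{:=}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frk}{{\mathfrak k}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\alb}{\mathbb{A}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\Cl}{\mathfrak{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Repp}{\mathsf{Rep\,C}_p}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\End}{\mathrm{End}}
\DeclareMathOperator{\Mat}{\mathrm{Mat}}

\newtheorem{theorem}{Theorem}[section]
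\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple Jordan algebras in tensor categories]%
{The simple Jordan algebras of capacity at least three in symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any symmetric tensor category of characteristic not $2$ or $3$, a simple unital Jordan algebra with three orthogonal idempotents either consists of the symmetric elements of an associative algebra with involution, or is exceptional and its diagonal Peirce spaces are copies of its center.

The exceptional ones are classified in the Verlinde category $\Ver_p$. There are seven for $p=5$, nine for $p=7$, and ten for $p\geq 11$. Each is a semisimplification of the Albert algebra or of Kac's superalgebra $K_{10}$, and these two sources overlap only for $p=5$.

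In characteristic $0$, the central exceptional ones are twisted forms of these two algebras, with no assumption on the growth of the category.
\end{abstract}

\maketitle

\section{Introduction}\label{se:Intro}

In \cite{EEK}, Elduque, Etingof and Kannan semisimplified the Albert algebra $\alb$, in characteristic $5$, along an automorphism of order $5$, and found Kac's ten-dimensional superalgebra $K_{10}$. This accounted for McCrimmon's observation \cite{McC05} that, in this characteristic alone, $K_{10}$ behaves like a Jordan algebra of degree $3$. Other primes and other automorphisms produce Jordan algebras in the Verlinde category $\Ver_p$ which are neither algebras nor superalgebras. One is thus led to ask what the exceptional Jordan algebras in a tensor category are. Do they all come from the known ones?

\smallskip

For ordinary algebras the answer is due to Albert \cite{Alb47}, Jacobson \cite{Jac68} and Zelmanov \cite{Zel83}. The finite-dimensional simple superalgebras were classified by Kac and Kantor \cite{Kac77,Kan90} in characteristic $0$, and by Racine, Mart\'{\i}nez and Zelmanov \cite{RZ03,MZ01} in odd characteristic. For arbitrary dimension, see \cite{SZ26}. Much less is known beyond superspaces. Composition algebras have been studied in \cite{DES,ER26}, the possible parameters of cubic Jordan algebras in \cite{Wes26}, and simple Lie algebras of small length in $\Ver_p$ in \cite{New26}. We know of no structure theorem for Jordan algebras in this setting.

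The classical methods do not carry over. Coordinatization starts from invertible elements in the off-diagonal Peirce spaces, and the theory of superalgebras relies on the even part. In $\Ver_p$ it may happen that no off-diagonal Peirce space has a trivial summand. Moreover, the Jordan identity in $\Ver_p$ only holds modulo negligible morphisms, so there is no obvious reason why an algebra should lift to an ordinary one.

\smallskip

Here the question is answered for the simple unital algebras of \emph{capacity at least three}, that is, those with three nonzero orthogonal idempotents.

Section \ref{se:Peirce} attaches to such an algebra three spaces of commutators of inner derivations, which play the role of the associator of a coordinate algebra. Section \ref{se:assoc} constructs an associative envelope when two of them vanish, and Section \ref{se:corners} studies the opposite case. The outcome is Theorem \ref{th:structure}, valid in every symmetric tensor category: \emph{the algebra is either hermitian, or exceptional with its diagonal Peirce spaces equal to copies of the center}.

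Section \ref{se:planes} divides the exceptional algebras into two kinds. In $\Ver_p$, Section \ref{se:K10} shows that the first kind comes from $K_{10}$, and Section \ref{se:Albert} shows that the second comes from $\alb$. The main result is Theorem \ref{th:main}: \emph{every exceptional simple Jordan algebra of capacity at least three in $\Ver_p$ is a semisimplification of $\alb$ or of $K_{10}$, and their number is $7$, $9$ or $10$, according as $p=5$, $p=7$ or $p\geq 11$}. The two kinds are distinguished by a structure constant, which equals $-\frac23$ for the first and $1$ for the second. These values agree exactly when $p=5$, and the theorem of \cite{EEK} follows (Remark \ref{re:five}). Finally, Section \ref{se:other} treats other categories.

Algebras of capacity one or two are not classified here (see Remark \ref{re:open}).

\smallskip

Two ideas are borrowed. The argument in Section \ref{se:corners} is modeled on the proof that the nucleus of a prime nonassociative alternative algebra is central \cite{ZSSS}. The contractions in Section \ref{se:planes} are of the kind used by physicists to single out the dimensions $3,4,6,10$ \cite{KT83}, and by Rost \cite{Ros96} to prove Hurwitz's theorem.

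\smallskip

In what follows, \emph{$\FF$ denotes an algebraically closed field whose characteristic is neither $2$ nor $3$}, and all algebras are unital.

\bigskip

\section{Peirce spaces in tensor categories}\label{se:Peirce}

\subsection{Conventions}

Let $\cC$ be a symmetric tensor category over $\FF$ in the sense of \cite{EGNO}, with unit object $\uno$. Its tensor product is exact, and the tensor product of two nonzero morphisms is nonzero.

We will compute with elements. An element $x\in X$ is a morphism from an arbitrary object to $X$, and a multilinear expression in elements is a morphism defined on the tensor product of their sources. Expressions like $XY$ denote images. Operators on $X$ are elements of $\End(X)\bydef X\otimes X^*$, and traces and dimensions are the categorical ones. If $X$ has a nondegenerate symmetric bilinear form, then $\sum x_i\otimes x^i$ denotes its inverse $\uno\to X\otimes X$.

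A \emph{Jordan algebra} in $\cC$ is an object $\cJ$ with a commutative product $\circ$ whose multiplication operators satisfy
\begin{equation}\label{eq:Jordan}
[R_{u\circ v},R_w]+[R_{v\circ w},R_u]+[R_{w\circ u},R_v]=0.
\end{equation}
Ideals are subobjects, and idempotents are morphisms $\uno\to\cJ$. A multilinear identity that holds in all ordinary Jordan algebras, possibly with given idempotents, is a linear consequence of the axioms, so it holds in $\cC$. For instance, $D(u,v)\bydef 4[R_u,R_v]$ is a derivation.

The \emph{center} of $\cJ$ consists of the elements $c$ such that $R_c$ commutes with all the $R_u$, and $\cJ$ is \emph{central} if its center is $\uno$. The algebra $\cJ$ is \emph{special} if it embeds in an associative algebra with the product $\frac12(uv+vu)$, and \emph{exceptional} otherwise. It is \emph{hermitian} if it is isomorphic to the algebra $H(\cB,*)$ of symmetric elements of an associative algebra $\cB$ with involution that has no nonzero proper $*$-ideals.

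\subsection{Peirce identities}

Assume $1=e_1+e_2+e_3$ for nonzero orthogonal idempotents $e_i$. Then
\[
\cJ=A_1\oplus A_2\oplus A_3\oplus M_{12}\oplus M_{23}\oplus M_{13},\qquad M_{ij}=M_{ji}.
\]
The diagonal Peirce spaces $A_i$ will be called \emph{corners}. Let $\{i,j,k\}=\{1,2,3\}$, and take $a,a'\in A_i$, $b\in A_j$, $x,x',x''\in M_{ij}$, $y\in M_{jk}$ and $z\in M_{ik}$. Write
\[
ax\bydef 2a\circ x,\qquad xy=yx\bydef 2x\circ y,\qquad 2x\circ x'=t_i(x,x')+t_j(x,x'),
\]
with $t_i(x,x')\in A_i$ and $t_j(x,x')\in A_j$. Note that $e_ix=x$. The Peirce identities \cite[Chapter III]{Jac68} read:
\begin{gather}
a(a'x)+a'(ax)=2(a\circ a')x,\qquad a(bx)=b(ax),\label{P1}\\
a(xy)=(ax)y,\qquad (bx)y=x(by),\label{P2}\\
x(x'z)+x'(xz)=t_i(x,x')z,\label{P3}\\
t_i(ax,x')+t_i(x,ax')=2a\circ t_i(x,x'),\qquad t_i(bx,x')=t_i(x,bx'),\label{P4}\\
t_i(xy,z)=t_i(x,zy),\label{P5}\\
\textstyle\sum_{\text{cyclic}}\bigl(t_i(x,x')-t_j(x,x')\bigr)x''=0.\label{P6}
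\end{gather}
The derivation $D(x,x')$ kills $A_k$ and the three idempotents, so it preserves every Peirce space. Besides,
\begin{gather}
D(x,x')a=t_i(x,ax')-t_i(ax,x'),\qquad D(x,x')z=x(x'z)-x'(xz),\label{eq:D}\\
D(xy,z)+D(yz,x)+D(zx,y)=0.\label{eq:cyclic}
\end{gather}
We abbreviate $X\bydef M_{12}$, $Y\bydef M_{23}$ and $Z\bydef M_{13}$.

\subsection{Consequences of simplicity}

\emph{From now on, $\cJ$ is assumed to be simple.}

\begin{lemma}\label{le:generation}
We have $M_{ij}=M_{ik}M_{kj}$ and $A_i=t_i(M_{ij},M_{ij})$. If $z\in M_{ik}$ satisfies $M_{ij}z=0$, then $z=0$. The corner $A_i$ acts faithfully on $M_{ij}$.
\end{lemma}

\begin{proof}
By \eqref{P2}--\eqref{P5}, the subobject $A_3+Y+Z+YZ+t_1(Z,Z)+t_2(Y,Y)$ is an ideal, so it equals $\cJ$. The first assertion follows by symmetry. If $M_{ij}z=0$, then \eqref{P3} gives $A_iz=0$, so $z=0$. If $aM_{ij}=0$, then \eqref{P4} gives $a\circ A_i=0$, so $a=0$.
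\end{proof}

\begin{lemma}\label{le:triples}
Let $U_{ij}=U_{ji}\subseteq M_{ij}$ be subobjects with $U_{ij}M_{jk}\subseteq U_{ik}$ whenever $\{i,j,k\}=\{1,2,3\}$. Then either $U_{ij}=0$ for all $i\neq j$, or $U_{ij}=M_{ij}$ for all $i\neq j$.
\end{lemma}

\begin{proof}
By \eqref{P5} and Lemma \ref{le:generation}, $I_i\bydef t_i(U_{ij},M_{ij})$ does not depend on $j$. Equation \eqref{P3} gives $I_iM_{ik}\subseteq U_{ik}$ and $A_iU_{ik}\subseteq U_{ik}$, and then \eqref{P4} gives $A_i\circ I_i\subseteq I_i$. Hence the sum of the $I_i$ and the $U_{ij}$ is an ideal.
\end{proof}

Write $\frd_X\bydef D(X,X)$, $\frd_Y\bydef D(Y,Y)$ and $\frd_Z\bydef D(Z,Z)$.

\begin{lemma}\label{le:nondeg}
\begin{enumerate}
\item If $m\in M_{ij}$ satisfies $t_i(m,M_{ij})=0$, then $m=0$.
\item A nonzero ideal $I$ of $A_1$ which is stable under $\frd_X$ equals $A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $i=1$, and let $N_X$ and $N_Z$ be the radicals of $t_1$ on $X$ and $Z$. By \eqref{P5}, $YN_Z\subseteq N_X$ and $YN_X\subseteq N_Z$. For $u\in N_Z$, $x,x'\in X$ and $z\in Z$, \eqref{P3} gives $z(ux')=-u(zx')\in N_X$. Hence $t_1\bigl(x(x'u),z\bigr)=t_1\bigl(x,z(x'u)\bigr)=0$, so $x(x'u)\in N_Z$. The same holds with $X$ and $Z$ interchanged. Thus Lemma \ref{le:triples} applies to $N_X$, $N_Z$ and $XN_Z+ZN_X$, and these vanish because $t_1\neq 0$.

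(2) By \eqref{P4} and \eqref{eq:D} we have $t_1(IX,X)\subseteq I$, and $t_1(IZ,Z)=t_1(IX,X)$ by \eqref{P2} and \eqref{P5}. For $a\in I$,
\[
x\bigl((ax')z\bigr)=t_1(x,ax')z-a\bigl(x'(xz)\bigr)\in IZ,
\]
and similarly with $X$ and $Z$ interchanged. So Lemma \ref{le:triples} applies to $IX$, $IZ$ and $(IX)Z=X(IZ)$. Since $IX\neq 0$, we get $IX=X$, and $A_1=t_1(IX,X)\subseteq I$.
\end{proof}

\subsection{Three spaces of commutators}

The Lie algebras $\frd_X$, $\frd_Y$ and $\frd_Z$ normalize one another. Consider the spaces of operators
\[
\frk_Z\bydef[\frd_X,\frd_Y]\big|_Z,\qquad
\frk_Y\bydef[\frd_X,\frd_Z]\big|_Y,\qquad
\frk_X\bydef[\frd_Y,\frd_Z]\big|_X.
\]
For $x,x'\in X$ and $y,y'\in Y$, define operators on $Z$ by
\[
h(x,x')z\bydef x(x'z),\qquad r(y,y')z\bydef y(y'z).
\]
By \eqref{P2}, $h(x,x')$ commutes with $A_3$, $r(y,y')$ commutes with $A_1$, and
\begin{equation}\label{eq:ha}
h(ax,x')=a\,h(x,x'),\qquad h(x,ax')=h(x,x')\,a\qquad(a\in A_1).
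\end{equation}
On $Z$ we have $D(x,x')=2h(x,x')-t_1(x,x')$ and $D(y,y')=2r(y,y')-t_3(y,y')$. Therefore $\frk_Z$ is spanned by the commutators $[h(x,x'),r(y,y')]$.

If $\cJ$ lies in an associative algebra, then $h(x,x')$ multiplies $e_1ze_3$ on the left and $r(y,y')$ multiplies it on the right, and the sides are reversed for $e_3ze_1$. Hence \emph{if $\cJ$ is special, then $\frk_X$, $\frk_Y$ and $\frk_Z$ vanish}.

\bigskip

\section{From Peirce spaces to associative algebras}\label{se:assoc}

\begin{proposition}\label{pr:hermitian}
If $\frk_Y=0$ and $\frk_Z=0$, then $\cJ$ is hermitian.
\end{proposition}

\begin{proof}
The object $X$ acts on $P\bydef Y\oplus Z$, interchanging the summands. An operator $\rho$ on $Z$, written on the right, that commutes with all the $h(x,x')$ extends uniquely to an operator on $P$ commuting with $X$. Indeed, $Y=XZ$, so we must set $(xz)\rho=x(z\rho)$. Multiplying by $x'\in X$ and using Lemma \ref{le:generation} shows that this is well defined. The same holds with $Y$ and $Z$ interchanged. By hypothesis, we thus obtain operators $\langle y,y'\rangle$ and $\langle z,z'\rangle$ on $P$, commuting with $X$, such that
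\[
z\langle y,y'\rangle=(zy)y',\qquad y\langle z,z'\rangle=(yz)z'.
\]
We claim that
\begin{equation}\label{eq:balanced}
\langle z,xy\rangle=\langle xz,y\rangle,\qquad \langle y,xz\rangle=\langle xy,z\rangle .
\end{equation}
By symmetry it is enough to check the first equality, and to do so on elements $x'w$ with $x'\in X$ and $w\in Z$. Put $c=t_1(w,z)$ and $d=D(w,z)$, so that $2w(zx)=cx+dx$ and $2z(wx')=cx'-dx'$. Then
\[
\begin{split}
2(x'w)\langle xz,y\rangle&=x'\bigl((cx+dx)y\bigr),\\
2(x'w)\langle z,xy\rangle&=(cx'-dx')(xy).
\end{split}
\]
The terms with $c$ agree by \eqref{P2}. So the difference is $d\bigl(x'(xy)\bigr)-x'\bigl(x(dy)\bigr)$, which vanishes because $\frk_Y=0$.

\smallskip

Let $V_1\bydef Z$, $V_2\bydef Y$ and $V_3\bydef\langle Y,Y\rangle=\langle Z,Z\rangle\subseteq\End(P)$. By \eqref{P3} and Lemma \ref{le:generation}, $V_3$ contains the identity. For $m\in M_{ij}$, define $m_{ij}:V_j\to V_i$ by
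\[
\begin{aligned}
x_{12}(y)&=xy,& z_{13}(\rho)&=z\rho,& z_{31}(z')&=\langle z,z'\rangle,\\
x_{21}(z)&=xz,& y_{23}(\rho)&=y\rho,& y_{32}(y')&=\langle y,y'\rangle .
\end{aligned}
\]
For $\{i,j,k\}=\{1,2,3\}$, $m\in M_{ij}$ and $m'\in M_{jk}$, we have
\begin{equation}\label{eq:context}
m_{ij}m'_{jk}=(mm')_{ik}.
\end{equation}
For $k=3$ this holds because $V_3$ commutes with $X$, for $j=3$ it is the definition of the brackets, and for $i=3$ it is \eqref{eq:balanced}. Also, $V_i$ is spanned by the images of the operators $n_{ik}$, $n\in M_{ik}$, for either value of $k\neq i$.

For $m,m'\in M_{ij}$ and $n\in M_{ik}$, \eqref{eq:context} and \eqref{P3} give
\[
(m_{ij}m'_{ji}+m'_{ij}m_{ji})\,n_{ik}=\bigl(t_i(m,m')n\bigr)_{ik}.
\]
Hence for each $a\in A_i$ there is a unique operator $\hat a$ on $V_i$ with $\hat a\,n_{ik}=(an)_{ik}$. From $M_{ij}=M_{ik}M_{kj}$ and \eqref{P2} we obtain $\hat a\,m_{ij}=(am)_{ij}$, so $\hat a$ does not depend on the choice of $k$. Composing with $n_{ik}$ shows that $m_{ji}\hat a=(am)_{ji}$. Together with \eqref{P1}, these relations say that
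\[
a\mapsto\hat a,\qquad m\mapsto m_{ij}+m_{ji}
\]
is a unital homomorphism of Jordan algebras from $\cJ$ to $\End(V)$, where $V=V_1\oplus V_2\oplus V_3$. It is injective, since $\cJ$ is simple.

\smallskip

Embed $\cJ$ diagonally in $\End(V)\times\End(V)^{\mathrm{op}}$, and let $\cB$ be the subalgebra it generates. The exchange involution $*$ preserves $\cB$ and fixes $\cJ$. Now write $m_{ij}$ for $e_ime_j\in\cB$. Then \eqref{eq:context} holds in $\cB$. With Lemma \ref{le:generation}, it shows that $\cB$ is spanned by the elements $m_{ij}$ and $m_{ij}m'_{ji}$. Adding to each of these its image under $*$ gives $m$ and $t_i(m,m')$, respectively. Thus $\cJ=H(\cB,*)$. This remains true after dividing $\cB$ by a maximal $*$-ideal.
\end{proof}

\bigskip

\section{The corners of an exceptional algebra}\label{se:corners}

\begin{proposition}\label{pr:killed}
If $\frk_Z\neq 0$, then $\frd_X$ and $\frd_Z$ kill $A_1$.
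\end{proposition}

\begin{proof}
The key point is that $\frk\bydef[\frd_X,\frd_Y]$ lies in both $\frd_X$ and $\frd_Y$. The second inclusion shows that $\frk$ kills $A_1$, so $\frk_Z$ commutes with $A_1$.

Put $\kappa(x,x')=[h(x,x'),r(y,y')]$. By \eqref{eq:ha}, for $a\in A_1$ we have
\[
\kappa(ax,x')=a\,\kappa(x,x')=\kappa(x,x')\,a=\kappa(x,ax').
\]
Hence $a'a\,\kappa(x,x')=\kappa\bigl(a'(ax),x'\bigr)=\kappa(ax,a'x')=aa'\,\kappa(x,x')$. That is, as operators on $Z$,
\begin{equation}\label{eq:commutators}
[a,a']\,\frk_Z=0\qquad(a,a'\in A_1).
\end{equation}

Since $\frd_Y$ kills $A_1$, \eqref{eq:cyclic} gives
\begin{equation}\label{eq:move}
D(xy,z)a=D(x,yz)a.
\end{equation}
Substitute $y=x'z'$, symmetrize in $z,z'$, and skew-symmetrize in $x,x'$. With $d=D(x,x')$ and $c=t_1(z,z')$, the result is
\[
D(dz,z')a-D(z,dz')a=\bigl(D(x,cx')+D(cx,x')\bigr)a.
\]
By \eqref{eq:ha}, the derivation on the right acts on $Z$ as $cd+dc$. Therefore, for all $d\in\frd_X$,
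\begin{equation}\label{eq:key}
D(dz,z')a-D(z,dz')a\in A_1\quad\text{acts on $Z$ as}\quad[cd+dc,a].
\end{equation}

First take $d\in\frk$. Then $[cd+dc,a]=2[c,a]d=0$ by \eqref{eq:commutators}, so $D(dz,z')a=D(z,dz')a$. On the other hand, $d$ kills $A_1$, so
\[
D(dz,z')a+D(z,dz')a=[d,D(z,z')]a=0.
\]
It follows that $D(U,Z)A_1=0$, where $U\bydef\frk Z\neq 0$.

The subobject $U$ is stable under $A_1$ and $\frd_X$. Hence $t_1(U,Z)$ is an ideal of $A_1$ stable under $\frd_X$, and it equals $A_1$ by Lemma \ref{le:nondeg}. Now take any $d\in\frd_X$ and $z\in U$ in \eqref{eq:key}. The left side vanishes, so $[cd+dc,a]=0$ for all $c\in t_1(U,Z)=A_1$. For $c=e_1$ this says that $da$ acts trivially on $Z$, so $da=0$. Finally, \eqref{eq:move} gives $\frd_ZA_1=0$.
\end{proof}

The structure theorem is now within reach.

\begin{theorem}\label{th:structure}
Let $\cJ$ be a simple Jordan algebra in a symmetric tensor category over $\FF$, with $1=e_1+e_2+e_3$ for nonzero orthogonal idempotents $e_i$. Then exactly one of the following holds:
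\begin{enumerate}
\item $\cJ$ is hermitian.
\item $\cJ$ is exceptional, at least two of $\frk_X,\frk_Y,\frk_Z$ are nonzero, and multiplication by $e_i$ is an isomorphism from the center of $\cJ$ onto the corner $A_i$, for $i=1,2,3$.
\end{enumerate}
\end{theorem}

\begin{proof}
If two of the three spaces vanish, then Proposition \ref{pr:hermitian} applies after renumbering. Otherwise $\cJ$ is exceptional, and Proposition \ref{pr:killed}, suitably renumbered, shows that $D(M_{ij},M_{ij})A_i=0$ for all $i\neq j$. By \eqref{P4} and \eqref{eq:D},
\begin{equation}\label{eq:bilinear}
t_i(ax,x')=t_i(x,ax')=a\circ t_i(x,x')\qquad(a\in A_i,\ x,x'\in M_{ij}).
\end{equation}
Therefore
\[
a'\circ\bigl(a\circ t_i(x,x')\bigr)=t_i\bigl(a'(ax),x'\bigr)=t_i(ax,a'x')=a\circ\bigl(a'\circ t_i(x,x')\bigr).
\]
So $A_i$ is associative and, by Lemma \ref{le:nondeg}, it acts on $M_{ij}$ by commuting operators.

Let $c\in A_1$. It commutes with the operators $x\mapsto z(wx)$ on $X$, for $z,w\in Z$, since these equal $\frac12\bigl(t_1(z,w)+D(z,w)\bigr)$. Using \eqref{P2} and \eqref{P3}, we get
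\[
t_2(cx,x')(zy)=z\bigl((x'y)(cx)+(xy)(cx')\bigr)=c\bigl(t_2(x,x')(zy)\bigr).
\]
Since $e_2\in t_2(X,X)$ and $X=ZY$, there is a unique $c_2\in A_2$ that acts on $X$ as $c$ does. Likewise, a unique $c_3\in A_3$ acts on $Z$ as $c$ does. By \eqref{P2}, $c_2$ and $c_3$ agree on $Y=XZ$. Now \eqref{P1}, \eqref{P2} and \eqref{eq:bilinear} show that $c+c_2+c_3$ is central. Hence multiplication by $e_1$ maps the center onto $A_1$. It is injective, because its kernel generates an ideal annihilated by $e_1$.
\end{proof}

\begin{remark}
The center of a simple algebra has no idempotents other than $0$ and $1$. So a simple Jordan algebra with four nonzero orthogonal idempotents is always hermitian.
\end{remark}

\bigskip

\section{Planes and trialities}\label{se:planes}

In this section \emph{the three corners are assumed to be isomorphic to $\uno$}. Then $t_i$ and $t_j$ are symmetric bilinear forms on $M_{ij}$, and they are nondegenerate by Lemma \ref{le:nondeg}.

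Conversely, a Jordan algebra with corners $\uno$, nonzero spaces $M_{ij}$ and nondegenerate forms is simple. Indeed, any nonzero ideal is the sum of its Peirce components, so it contains some $e_i$, and then everything.

For an object $U$ with a nondegenerate symmetric form, we identify $\Lambda^2U$ with $\frso(U)$ by means of $(u\wedge u')v=(u',v)u-(u,v)u'$. We have
\begin{equation}\label{eq:perfect}
\textstyle\sum[u\wedge u_i,u^i\wedge u']=(\dim U-2)\,u\wedge u',
\end{equation}
so $\frso(U)$ is perfect if $\dim U\neq 2$.

\subsection{Planes}

A \emph{plane} is a nonzero object $U$ with a nondegenerate symmetric form $q$ such that
\begin{equation}\label{eq:plane}
u\otimes u'+u'\otimes u=-q(u,u')\textstyle\sum u_i\otimes u^i.
\end{equation}
The basic example is a two-dimensional odd superspace. Equation \eqref{eq:plane} implies $\Sym^2U\cong\uno$, $\Sym^3U=0$ and $\dim U=-2$.

\begin{lemma}\label{le:lambda}
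There are nonzero scalars $\lambda_{ij}$ with $t_j=\lambda_{ij}t_i$ on $M_{ij}$, and $\lambda_{13}=\lambda_{12}\lambda_{23}$. If $\lambda_{ij}\neq 1$, then $M_{ij}$ is a plane.
\end{lemma}

\begin{proof}
Suppose $\omega\bydef t_i-t_j\neq 0$. If $x$ lies in the radical of $\omega$, then \eqref{P6} gives $\omega(x',x'')x=0$, so $x=0$. Thus $\omega$ is nondegenerate, and \eqref{P6} is equivalent to \eqref{eq:plane}. As $\Sym^2M_{ij}\cong\uno$, the forms $t_i$ and $t_j$ are proportional.

By \eqref{P5}, each $t_i$ defines a nonzero trilinear form $\tau_i$ on $X\otimes Y\otimes Z$:
\[
\tau_1=t_1(x,yz)=t_1(xy,z),\quad \tau_2=t_2(x,yz)=t_2(xz,y),\quad \tau_3=t_3(xy,z)=t_3(xz,y).
\]
We have $\tau_j=\lambda_{ij}\tau_i$, which gives the relation between the scalars.
\end{proof}

Hence either two of the spaces $M_{ij}$ are planes with $\lambda_{ij}\neq 1$, or all the $\lambda_{ij}$ equal $1$. In the latter case $\cJ$ will be said to be \emph{of triality type}.

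\subsection{Trialities}

Let $\cJ$ be of triality type, and denote all the forms by $(\cdot,\cdot)$. Let $\gamma(x)$ be the multiplication by $x\in X$ on $P=Y\oplus Z$. It is self-adjoint, and
\[
\gamma(x)\gamma(x')+\gamma(x')\gamma(x)=(x,x'),
\]
so $P$ is a module for the Clifford algebra $\Cl(X)$. Note that $\cJ$ is determined by $X$ and by this graded module with its form.

For an operator $T$ on $Y$, consider the operator $\Phi(T)\bydef\sum\gamma(x_i)T\gamma(x^i)$ on $Z$, and similarly with $Y$ and $Z$ interchanged. If $T$ is the operator $u\mapsto(y',u)y$, then
\[
\Phi(T)z=\textstyle\sum(y'z,x^i)\,x_iy=r(y,y')z.
\]
These operators span $\End(Y)$. Their skew-symmetric and symmetric parts give
\begin{gather}
\Phi(y\wedge y')=D(y,y')\big|_Z,\label{eq:skew}\\
\Phi(T)=\tfrac12\trace(T)\,\id\quad\text{for symmetric $T$}.\label{eq:Fierz}
\end{gather}
Taking $T=\id$, we see that $X$, $Y$ and $Z$ have the same dimension $n\in\FF$.

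\begin{proposition}\label{pr:eight}
An algebra of triality type is exceptional if and only if $n=8$ in $\FF$ and $\Lambda^2X\neq 0$.
\end{proposition}

\begin{proof}
A derivation $d$ that kills the $e_i$ satisfies $d\gamma(x)-\gamma(x)d=\gamma(dx)$. Contracting with $\gamma(x^i)$, we obtain
\begin{equation}\label{eq:contract}
\tfrac n2\,d\big|_Z=\Phi\bigl(d|_Y\bigr)+\textstyle\sum\gamma(dx_i)\gamma(x^i)\big|_Z.
\end{equation}
The derivation $D(x,x')$ acts on $X$ as $2\,x\wedge x'$. So for $d\in\frd_X$ the last term is $2d|_Z$. Likewise, \eqref{eq:skew} gives $\Phi(d|_Y)=2d|_Z$ for $d\in\frd_Y$. Thus $(n-8)\,d|_Z=0$ for $d\in\frd_X\cap\frd_Y$, and $(n-8)\frk_Z=0$. The same holds for $\frk_X$ and $\frk_Y$. Hence $\cJ$ is hermitian if $n\neq 8$. It is also hermitian if $\Lambda^2X=0$, because then $\frd_X=0$.

Now let $n=8$ and $\Lambda^2X\neq 0$. For $d\in\frd_X$, \eqref{eq:contract} reads $2d|_Z=\Phi(d|_Y)$, and symmetrically $2d|_Y=\Phi(d|_Z)$. So $\frd_X|_Z\subseteq\frd_Y|_Z$ by \eqref{eq:skew}, and $\frd_X\cong\frso(X)$ acts faithfully on $Z$. As $\frso(X)$ is perfect and nonzero, $\frk_Z\neq 0$.
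\end{proof}

Let $\Lambda(X)$ be the exterior algebra, defined as a quotient of the tensor algebra. Let $\iota_x$ be its odd derivation with $\iota_xx'=(x,x')$. Chevalley's map \cite{Che54} is an epimorphism $\Lambda(X)\to\Cl(X)$ whose definition involves no denominators other than $2$. Denote by $\Gamma:\Lambda(X)\to\End(P)$ its composition with the action on $P$. Then $\Gamma(1)=\id$ and, for $\xi\in\Lambda^kX$,
\begin{align}
\gamma(x)\Gamma(\xi)+(-1)^k\Gamma(\xi)\gamma(x)&=2\Gamma(x\wedge\xi),\label{eq:wedge}\\
\gamma(x)\Gamma(\xi)-(-1)^k\Gamma(\xi)\gamma(x)&=\Gamma(\iota_x\xi).\label{eq:iota}
\end{align}
The adjoint of $\Gamma(\xi)$ is $(-1)^{k(k-1)/2}\Gamma(\xi)$. Since $\sum x_i\wedge\iota_{x^i}\xi=k\xi$ and $\sum\iota_{x_i}\iota_{x^i}=0$, these equations give
\begin{equation}\label{eq:PhiGamma}
\textstyle\sum\gamma(x_i)\Gamma(\xi)\gamma(x^i)=(-1)^k\bigl(\tfrac n2-k\bigr)\Gamma(\xi).
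\end{equation}

\begin{lemma}\label{le:nine}
Assume $n=8$. There is a morphism $v:\Lambda^8X\to\uno$ such that $\Gamma(\xi)$ acts as $v(\xi)$ on $Y$ and as $-v(\xi)$ on $Z$, for $\xi\in\Lambda^8X$. Moreover, $\Gamma(\Lambda^kX)=0$ for $k\geq 9$.
\end{lemma}

\begin{proof}
For $\xi\in\Lambda^8X$, the operator $\Gamma(\xi)$ is symmetric and preserves $Y$ and $Z$. Comparing \eqref{eq:Fierz} and \eqref{eq:PhiGamma}, we get
\[
\Gamma(\xi)\big|_Z=-\tfrac18\trace\bigl(\Gamma(\xi)|_Y\bigr)\,\id,
\]
and the same with $Y$ and $Z$ interchanged. This is the first assertion. So $\Gamma(\xi)$ anticommutes with $\gamma(x)$, and \eqref{eq:wedge} gives the second.
\end{proof}

\bigskip

\section{From planes to Kac's superalgebra}\label{se:K10}

\emph{In this section and the next, $\FF$ has characteristic $p\geq 5$ and $\cC=\Ver_p$.}

\smallskip

We recall some standard facts (see \cite{EEK,EOV17}). The category $\Ver_p$ is the semisimplification of $\Repp$. Its simple objects $L_1=\uno,\dots,L_{p-1}$ are the images of the Jordan blocks of these sizes, and the block of size $p$ goes to $0$. The object $L_i$ has dimension $i$. It carries a nondegenerate form, which is symmetric for odd $i$ and skew-symmetric for even $i$. The objects $L_1$ and $L_{p-1}$ generate a copy of $\sVec$, and $L_{p-1}\otimes L_i\cong L_{p-i}$. For $i>1$, the high symmetric powers of $L_i$ vanish.

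Given an algebra or superalgebra $A$ and an automorphism $\sigma$ with $\sigma^p=\id$, write $\sS(A,\sigma)$ for its semisimplification. For a superalgebra, the image of the odd part is tensored with $L_{p-1}$.

\begin{lemma}\label{le:Ver}
\begin{enumerate}
\item Every simple Jordan algebra in $\Ver_p$ is central.
\item If $\Sym^2U\cong\uno$, then $U$ is isomorphic to $\uno$, $L_{p-2}$ or $2L_{p-1}$. In particular, every plane is isomorphic to $L_{p-2}$ or $2L_{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The nontrivial simple summands of the center generate a nilpotent ideal, so there are none. The center is then an ordinary finite-dimensional commutative algebra without nilpotent ideals or nontrivial idempotents, so it is $\FF$.

(2) For $2\leq i\leq p-3$, $\Sym^2L_i$ contains $L_3$ if $i$ is even, and $L_1\oplus L_5$ if $i$ is odd. Also $\Sym^2L_{p-1}=0$. This settles the case of simple $U$. If $U=U'\oplus U''$ with nonzero summands, then $\Sym^2U'=\Sym^2U''=0$, which forces $U'\cong U''\cong L_{p-1}$.
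\end{proof}

For the planes $U=2L_{p-1}$ and $U=L_{p-2}$, the Lie algebra $\frso(U)$ is simple. It is $\frsl_2(\FF)$ in the first case, and it is $L_3$ as an object in the second.

\begin{proposition}\label{pr:K10}
Let $\cJ$ be an exceptional simple Jordan algebra of capacity at least three in $\Ver_p$ which is not of triality type. Then $p\geq 7$, and $\cJ$ is isomorphic to $K_{10}$ or to $\sS(K_{10},\tau)$, for a specific automorphism $\tau$ of order $p$. Both of these algebras are simple and exceptional.
\end{proposition}

\begin{proof}
By Theorem \ref{th:structure} and Lemma \ref{le:Ver}, the corners are $\uno$. After renumbering, $\lambda\bydef\lambda_{12}$ and $\lambda_{13}$ are different from $1$, so $X$ and $Z$ are planes. One of $\frk_X$ and $\frk_Z$ is nonzero, and we may assume $\frk_Z\neq 0$. Write $q$ for $t_1$ on $X$ and on $Z$. The derivation $D(x,x')$ acts on $X$ as $(1+\lambda)\,x\wedge x'$, and $D(z,z')$ acts on $Z$ as $(1+\lambda_{13})\,z\wedge z'$.

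Suppose $\lambda=-1$. Then $\frd_X$ kills $X$, so it is abelian. If $\lambda_{13}\neq-1$, then $\frd_X|_Z$ is a nonzero abelian ideal of $\frd_Z|_Z=\frso(Z)$, which is impossible. If $\lambda_{13}=-1$, then $\frd_Z$ kills $Z$. Since $\frd_Y\subseteq\frd_X+\frd_Z$ by \eqref{eq:cyclic}, this gives $\frk_Z=0$, again a contradiction.

Hence $\lambda\neq-1$, and $\frd_X\cong\frso(X)$. Restriction to $Z$ is a nonzero homomorphism $\frso(X)\to\frso(Z)$. So the two planes are of the same kind, and this homomorphism is an isomorphism. It is induced by an isometry, because the automorphisms of $\frsl_2(\FF)$ are inner and the Lie algebra $L_3$ has no nontrivial automorphisms. Identify $Z$ with $X$ by this isometry. Then
\begin{equation}\label{eq:hK10}
x(x'z)=\tfrac12q(x,x')z+\tfrac{1+\lambda}{2}\bigl(q(x',z)x-q(x,z)x'\bigr).
\end{equation}

Let $\mu:X\otimes Z\to Y$ be the multiplication, and define $\mu':Y\to X\otimes Z$ by $\mu'(y)=\sum x_i\otimes x^iy$, where the dual bases refer to $q$. By \eqref{P3},
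\[
\mu\mu'=\tfrac\lambda2\dim X=-\lambda.
\]
Thus the eigenvalues of $\mu'\mu$ lie in $\{0,-\lambda\}$, and $Y$ is isomorphic to the eigenspace for $-\lambda$. If $s$ denotes the swap on $X\otimes X$, then \eqref{eq:hK10} and \eqref{eq:plane} give
\[
\mu'\mu=\tfrac12-\tfrac{1+\lambda}{2}(1+2s).
\]
This is $\frac{2+\lambda}{2}$ on $\Lambda^2X$ and $-\frac{2+3\lambda}{2}$ on $\Sym^2X$. So either $\lambda=-2$ and $Y\cong\uno$, or $\lambda=-\frac23$ and $Y\cong\Lambda^2X$. In the first case $\frd_Y=0$, contrary to $\frk_Z\neq 0$. Therefore
\[
\lambda=-\tfrac23,\qquad Y\cong\Lambda^2X.
\]
As $\lambda\neq 1$, we have $p\neq 5$. Then $Y$ is not a plane, so $\lambda_{23}=1$ and $\lambda_{13}=\lambda$.

Now the whole multiplication is expressed in terms of $q$. The product $X\otimes Z\to Y$ is the projection onto $\Lambda^2X$, and the product $X\otimes Y\to Z$ is given by \eqref{eq:hK10}. The remaining product and the forms on $Y$ are given by \eqref{P5}. Hence there is at most one such algebra for each of the two planes.

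\smallskip

The simple superalgebra $K_{10}$ has three orthogonal idempotents with one-dimensional corners. Its spaces $X$ and $Z$ are odd of dimension $2$, and $Y$ is even of dimension $3$ (see \cite{RZ03,BE02}). The even Clifford algebra of $Y$ is $\Mat_2(\FF)$, so $\frd_Y$ acts on $Z$ as the whole $\frso(Z)=\frsl_2(\FF)$. If $\frk_Z$ were $0$, then $\frd_X$ would kill $Z$. This would give $\mu'\mu=\frac12$, and $Y$ would be four-dimensional. So $\frk_Z\neq 0$ and $K_{10}$ is exceptional, for all $p\geq 5$.

For $p\geq 7$ the dimensions $-2$ and $3$ differ in $\FF$, so $K_{10}$ is not of triality type. It is thus the algebra above for $X=2L_{p-1}$. The isometry group $\mathrm{SL}_2(\FF)$ of $X$ acts on it by automorphisms. Let $\tau$ be a nontrivial unipotent element of this group. Then $\sS(K_{10},\tau)$ is a simple Jordan algebra given by the same formulas, with $X=L_{p-2}$. In it, both $\frd_X$ and $\frd_Y$ still act on $Z$ as $\frso(Z)$, so it is exceptional.
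\end{proof}

\bigskip

\section{From trialities to the Albert algebra}\label{se:Albert}

Fix three orthogonal idempotents in the Albert algebra $\alb$. The automorphisms that fix them form the group $\Spin(8)$, which acts on the three spaces $M_{ij}$ by its vector and half-spin representations. Moreover, the Clifford algebra of $M_{12}$ acts on $M_{23}\oplus M_{13}$ as the full algebra of endomorphisms (see \cite[Section 4]{EEK}). For $\sigma\in\Spin(8)$ with $\sigma^p=1$, the algebra $\sS(\alb,\sigma)$ is simple and of triality type, with $n=8$.

Define the \emph{size} of an object $U\cong\bigoplus_jL_{i_j}$ as the integer $\lvert U\rvert\bydef\sum_ji_j$. We have $\Lambda(U)=\bigotimes_j\Lambda(L_{i_j})$. Here $\Lambda^iL_i\cong\uno$, and $\Lambda^kL_i=0$ for $k>i$, unless $i=p-1$. Consider the subobjects
\[
\Lambda^{\mathrm{red}}(U)\bydef\bigotimes_j\Lambda^{\leq i_j}L_{i_j},\qquad
\Lambda^{\mathrm{top}}(U)\bydef\bigotimes_j\Lambda^{i_j}L_{i_j}\cong\uno .
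\]
The second one lies in degree $\lvert U\rvert$.

\begin{lemma}\label{le:size}
If $\cJ$ is of triality type with $n=8$, then $\Gamma\bigl(\Lambda^{\mathrm{top}}(X)\bigr)\neq 0$. The size of each of $X$, $Y$ and $Z$ is $8$ or $8-p$.
\end{lemma}

\begin{proof}
Since $i<p$, the object $\Lambda^iL_i$ is a direct summand of $L_i^{\otimes i}$, and contracting it $i$ times gives a nonzero morphism to $\uno$. Hence $\lvert X\rvert$ contractions take $\Lambda^{\mathrm{top}}(X)$ onto $\Lambda^0X$. By \eqref{eq:iota}, $\Gamma$ cannot vanish on $\Lambda^{\mathrm{top}}(X)$. Lemma \ref{le:nine} now gives $\lvert X\rvert\leq 8$. Finally, $\lvert X\rvert\equiv 8\pmod p$. The same argument applies to $Y$ and $Z$.
\end{proof}

\begin{proposition}\label{pr:Albert}
An exceptional algebra $\cJ$ of triality type in $\Ver_p$ is isomorphic to $\sS(\alb,\sigma)$, for some $\sigma\in\Spin(8)$ with $\sigma^p=1$.
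\end{proposition}

\begin{proof}
We have $n=8$ by Proposition \ref{pr:eight}. Assume first that one of the three spaces, say $X\cong\bigoplus_jL_{i_j}$, has size $8$. As $X$ has a nondegenerate symmetric form, each even $i_j$ occurs an even number of times. So $\mathrm{SO}(8)$ has a unipotent element with Jordan blocks of sizes $i_j$. Let $\sigma\in\Spin(8)$ be its unipotent lift, acting in this way on $M_{12}$. Then $\sigma^p=1$.

Let $\cJ_0=\sS(\alb,\sigma)$, and use the subscript $0$ for the objects and maps attached to it. Any two nondegenerate symmetric forms on an object of $\Ver_p$ are isometric, so we may identify $X_0$ with $X$. All the blocks have size less than $p$, so the exterior algebra of $M_{12}\subseteq\alb$ semisimplifies to $\Lambda^{\mathrm{red}}(X)$. Therefore
\[
\Gamma_0:\Lambda^{\mathrm{red}}(X)\longrightarrow\End(P_0)
\]
is an isomorphism.

We have $\Lambda(X)=\Lambda^{\mathrm{red}}(X)$, unless $p=5$ and $X=2L_4$. In that case $X$ is spanned by two odd vectors $\xi,\eta$, and $\Lambda^{\mathrm{red}}(X)$ has a complement spanned by the monomials $\xi^a\eta^b$ with $a\geq 5$ or $b\geq 5$. Each of these has degree at least $9$, or is obtained by contractions from a monomial of degree at least $9$, namely $\xi^a\eta^4$ or $\xi^4\eta^b$. By Lemma \ref{le:nine} and \eqref{eq:iota}, both $\Gamma$ and $\Gamma_0$ vanish on this complement.

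In all cases, then, $\Cl(X)$ acts on $P$ through its quotient $\End(P_0)$. Hence $P\cong P_0\otimes U$ for some object $U$. By Lemmas \ref{le:nine} and \ref{le:size}, the summands of $P$ and of $P_0$ are the eigenspaces of $\Lambda^{\mathrm{top}}(X)$. After interchanging $e_1$ and $e_2$ in $\cJ_0$ if necessary, we have $Y=Y_0\otimes U$ and $Z=Z_0\otimes U$. The operators $\gamma(x)$ are self-adjoint on both modules, so the form on $P$ is the product of the form on $P_0$ and a nondegenerate symmetric form on $U$.

Apply \eqref{eq:Fierz} to $T=\id\otimes u$, where $u$ is a symmetric operator on $U$. We obtain $4u=4\,\trace(u)\,\id$. Thus $\Sym^2U\cong\uno$ and $\dim U=1$. Since $1\neq-2$ in $\FF$, Lemma \ref{le:Ver} gives $U\cong\uno$. So $P$ and $P_0$ are isometric graded $\Cl(X)$-modules, and $\cJ\cong\cJ_0$.

\smallskip

It remains to consider the case in which the three sizes equal $8-p$. If $p=7$, then $X\cong\uno$, which Proposition \ref{pr:eight} excludes. If $p=5$, then each space is $3L_1$ or $L_3$. If one of them were $3L_1$, its even Clifford algebra $\Mat_2(\FF)$ would act on the other two, and their multiplicities would be even. Hence $X\cong Y\cong Z\cong L_3$. The space $\Hom(L_3^{\otimes 3},\uno)$ is one-dimensional, so \eqref{P3} determines the form $(xy,z)$ up to a sign, which is absorbed by $x\mapsto-x$. There is thus at most one such algebra. The element $\sigma$ in row $7$ of Table \ref{ta:list} provides it.
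\end{proof}

The group $\Spin(8)$ has twelve unipotent classes in odd characteristic. The automorphisms of $\alb$ that permute the three idempotents act on them by triality, with eight orbits (see \cite{CM93,LS12}). The first eight rows of Table \ref{ta:list} give the Jordan blocks of a representative $\sigma$ of each orbit on the spaces $M_{ij}$, and the object underlying $\sS(\alb,\sigma)$. The last two rows are the algebras in Proposition \ref{pr:K10}.

\begin{table}[ht]
\[
\begin{array}{c|l|l|l}
 &\text{algebra}&\text{object (with $L_p=0$)}&\text{range}\\ \hline
1&\alb:\ (1^8),\ (1^8),\ (1^8)&27L_1&p\geq 5\\
2&\alb:\ (2^2,1^4),\ (2^2,1^4),\ (2^2,1^4)&15L_1\oplus 6L_2&p\geq 5\\
3&\alb:\ (3,1^5),\ (2^4),\ (2^4)&8L_1\oplus 8L_2\oplus L_3&p\geq 5\\
4&\alb:\ (3,2^2,1),\ (3,2^2,1),\ (3,2^2,1)&6L_1\oplus 6L_2\oplus 3L_3&p\geq 5\\
5&\alb:\ (3^2,1^2),\ (3^2,1^2),\ (3^2,1^2)&9L_1\oplus 6L_3&p\geq 5\\
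6&\alb:\ (5,1^3),\ (4^2),\ (4^2)&6L_1\oplus 4L_4\oplus L_5&p\geq 5\\
7&\alb:\ (5,3),\ (5,3),\ (5,3)&3L_1\oplus 3L_3\oplus 3L_5&p\geq 5\\
8&\alb:\ (7,1),\ (7,1),\ (7,1)&6L_1\oplus 3L_7&p\geq 11\\ \hline
9&K_{10}&6L_1\oplus 4L_{p-1}&p\geq 7\\
10&\sS(K_{10},\tau)&3L_1\oplus L_3\oplus 2L_{p-2}&p\geq 7
\end{array}
\]
\caption{The exceptional simple Jordan algebras of capacity at least three in $\Ver_p$.}\label{ta:list}
\end{table}

The classification follows by putting the pieces together.

\begin{theorem}\label{th:main}
Let $p\geq 5$. A simple Jordan algebra of capacity at least three in $\Ver_p$ is either hermitian or isomorphic to exactly one of the algebras in Table \ref{ta:list}. All the algebras in the table are simple and exceptional. Their number is $7$ for $p=5$, $9$ for $p=7$, and $10$ for $p\geq 11$.
\end{theorem}

\begin{proof}
We may enlarge one of the three idempotents so that their sum is $1$. If the algebra is not hermitian, then by Theorem \ref{th:structure} and Lemma \ref{le:Ver} it is exceptional and its corners are $\uno$. So Proposition \ref{pr:K10} or Proposition \ref{pr:Albert} applies.

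The condition $\sigma^p=1$ holds in rows $1$--$7$ for all $p\geq 5$, and in row $8$ for $p\geq 7$. By Proposition \ref{pr:eight}, $\sS(\alb,\sigma)$ is exceptional unless $X\cong\uno$, and this happens only in row $8$ with $p=7$. Finally, for each $p$ the objects in the table are pairwise nonisomorphic.
\end{proof}

\begin{remark}\label{re:five}
The proof of Proposition \ref{pr:K10} produces the structure constant $\lambda=-\frac23$, while the triality type is defined by $\lambda=1$. For $p=5$ these values coincide, and the two sources merge. Indeed, $K_{10}$ is exceptional, so Theorem \ref{th:main} forces it to be the algebra in row $6$. This is the main theorem of \cite{EEK}. For $p\geq 7$, the table shows that $K_{10}$ is not among the algebras $\sS(\alb,\sigma)$, $\sigma\in\Spin(8)$.
\end{remark}

\begin{remark}
The only algebras in the table that lie in $\sVec$ are $\alb$ and $K_{10}$. So, for capacity at least three and $p\geq 5$, we recover the determination of the exceptional simple superalgebras in \cite{RZ03,MZ01}, without distinguishing whether or not the even part is semisimple.
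\end{remark}

\bigskip

\section{From \texorpdfstring{$\Ver_p$}{Verp} to other tensor categories}\label{se:other}

Two results on fiber functors will be used. By Deligne's theorem \cite{Del02}, a symmetric tensor category of characteristic $0$ that is generated by objects annihilated by Schur functors admits a symmetric tensor functor to $\sVec$. By \cite{CEO23}, a Frobenius exact symmetric tensor category of moderate growth in characteristic $p$ admits a symmetric tensor functor to $\Ver_p$.

\begin{corollary}\label{co:forms}
Let $\cJ$ be an exceptional central simple Jordan algebra of capacity at least three in a symmetric tensor category $\cC$ over $\FF$.
\begin{enumerate}
\item If $\FF$ has characteristic $0$, then the tensor subcategory generated by $\cJ$ admits a fiber functor to $\sVec$, and this functor takes $\cJ$ to $\alb$ or to $K_{10}$.
\item If $\FF$ has characteristic $p\geq 5$ and $\cC$ is Frobenius exact of moderate growth, then the fiber functor to $\Ver_p$ takes $\cJ$ to an algebra in Table \ref{ta:list}.
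\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{th:structure}, the corners are $\uno$ and one of $\frk_X,\frk_Y,\frk_Z$ is nonzero. A fiber functor is exact and faithful, so it preserves these properties, as well as the nondegeneracy of the forms $t_i$. Thus the image of $\cJ$ is simple and exceptional, and The\-o\-rem \ref{th:main} gives (2).

Let the characteristic be $0$. If $\cJ$ is not of triality type, then two of the spaces $M_{ij}$ have trivial symmetric cube, and the third is a quotient of their tensor product. If $\cJ$ is of triality type, then $n=8$ and $\Gamma(\Lambda^9X)=0$. Applying \eqref{eq:iota} nine times shows that the natural pairing on $\Lambda^9X$ vanishes. This pairing is nondegenerate in characteristic $0$, so $\Lambda^9X=0$, and likewise for $Y$ and $Z$. In both cases Deligne's theorem provides the fiber functor. By \cite{Kac77,Kan90}, the only exceptional simple superalgebras with three nonzero orthogonal idempotents are $\alb$ and $K_{10}$.
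\end{proof}

\begin{remark}\label{re:open}
The hypothesis on the capacity cannot be dropped from Theorems \ref{th:structure} and \ref{th:main}. Already in $\sVec$, the Kantor doubles of Grassmann algebras give exceptional simple superalgebras of capacity two. Further examples in $\Ver_p$ come from unipotent automorphisms of $\alb$ that fix no three orthogonal idempotents. We do not know whether every exceptional simple Jordan algebra in $\Ver_p$ is a semisimplification of a simple superalgebra. By Theorem \ref{th:main}, a unital counterexample must have capacity one or two.
\end{remark}

\bigskip

\begin{thebibliography}{McC05}

\bibitem[Alb47]{Alb47}
A.A.~Albert, \emph{A structure theory for Jordan algebras}, Ann. of Math. (2) \textbf{48} (1947), 546--567.

\bibitem[BE02]{BE02}
G.~Benkart and A.~Elduque, \emph{A new construction of the Kac Jordan superalgebra}, Proc. Amer. Math. Soc. \textbf{130} (2002), 3209--3217.

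\bibitem[Che54]{Che54}
C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem[CM93]{CM93}
D.H.~Collingwood and W.M.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CEO23]{CEO23}
K.~Coulembier, P.~Etingof, and V.~Ostrik, \emph{On Frobenius exact symmetric tensor categories}, Ann. of Math. (2) \textbf{197} (2023), 1235--1279.

\bibitem[DES24]{DES}
A.~Daza-Garc\'{\i}a, A.~Elduque, and U.~Sayin, \emph{From octonions to composition superalgebras via tensor categories}, Rev. Mat. Iberoam. \textbf{40} (2024), 129--152.

\bibitem[Del02]{Del02}
P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[EEK25]{EEK}
A.~Elduque, P.~Etingof, and A.S.~Kannan, \emph{From the Albert algebra to Kac's ten-dimensional Jordan superalgebra via tensor categories in characteristic $5$}, J. Algebra \textbf{666} (2025), 387--414.

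\bibitem[ER26]{ER26}
A.~Elduque and J.~R\'andez-Ib\'a\~nez, \emph{Composition algebras in symmetric tensor categories}, arXiv:2608.04668.

\bibitem[EGNO]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[EOV17]{EOV17}
P.~Etingof, V.~Ostrik, and S.~Venkatesh, \emph{Computations in symmetric fusion categories in characteristic $p$}, Int. Math. Res. Not. IMRN (2017), 468--489.

\bibitem[Jac68]{Jac68}
N.~Jacobson, \emph{Structure and representations of Jordan algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{39}, 1968.

\bibitem[Kac77]{Kac77}
V.G.~Kac, \emph{Classification of simple $\mathbb{Z}$-graded Lie superalgebras and simple Jordan superalgebras}, Comm. Algebra \textbf{5} (1977), 1375--1400.

\bibitem[Kan90]{Kan90}
I.L.~Kantor, \emph{Connection between Poisson brackets and Jordan and Lie superalgebras}, in: Lie theory, differential equations and representation theory (Montreal, 1989), Univ. Montr\'eal, 1990, 213--225.

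\bibitem[KT83]{KT83}
T.~Kugo and P.~Townsend, \emph{Supersymmetry and the division algebras}, Nuclear Phys. B \textbf{221} (1983), 357--380.

\bibitem[LS12]{LS12}
M.W.~Liebeck and G.M.~Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Mathematical Surveys and Monographs \textbf{180}, Amer. Math. Soc., 2012.

\bibitem[MZ01]{MZ01}
C.~Mart\'{\i}nez and E.~Zelmanov, \emph{Simple finite-dimensional Jordan superalgebras of prime characteristic}, J. Algebra \textbf{236} (2001), 575--629.

\bibitem[McC05]{McC05}
K.~McCrimmon, \emph{The Grassmann envelope of the Kac superalgebra $sK_{10}$}, preprint, 2005.

\bibitem[New26]{New26}
J.~Newton, \emph{Small Lie algebras in the Verlinde category}, arXiv:2608.10585.

\bibitem[RZ03]{RZ03}
M.L.~Racine and E.I.~Zelmanov, \emph{Simple Jordan superalgebras with semisimple even part}, J. Algebra \textbf{270} (2003), 374--444.

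\bibitem[Ros96]{Ros96}
M.~Rost, \emph{On the dimension of a composition algebra}, Doc. Math. \textbf{1} (1996), 209--214.

\bibitem[SZ26]{SZ26}
I.~Shestakov and E.~Zelmanov, \emph{Simple unital Jordan superalgebras}, arXiv:2606.08354.

\bibitem[Wes26]{Wes26}
B.~Westbury, \emph{Cubic Jordan algebras are not a series}, arXiv:2606.23555.

\bibitem[Zel83]{Zel83}
E.I.~Zelmanov, \emph{Prime Jordan algebras. II}, Siberian Math. J. \textbf{24} (1983), 73--85.

\bibitem[ZSSS]{ZSSS}
K.A.~Zhevlakov, A.M.~Slin'ko, I.P.~Shestakov, and A.I.~Shirshov, \emph{Rings that are nearly associative}, Academic Press, 1982.

\end{thebibliography}

\end{document}
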